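\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{\bf Optimal rates and a Cole--Hopf formula in the eikonal limit of the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When the exponent $m=1+\eps$ of the porous medium equation decreases to $1$, the pressure and its interface converge to those of an eikonal equation. We determine the speed of this convergence in every dimension. For Lipschitz data the error on the pressure is of order $\eps|\log\eps|$, and we find the optimal constants on both sides. The interface may be late by $\eps|\log\eps|$, but it is never early by more than $O(\eps)$. We also show that a Cole--Hopf formula survives the nonlinear diffusion: for semiconvex data, replacing the supremum in the Hopf--Lax formula by an $L^{1/\eps}$ norm gives the pressure up to $O(\eps)$, uniformly across shocks and interfaces. This identifies the logarithmic correction at each point. The main tools are a monotonicity formula and a superposition principle for Barenblatt solutions.
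\end{abstract}

\tableofcontents

\section{Introduction}

Let $d\geq1$ and $m=1+\eps$ with $\eps\in(0,1/2]$. If $u\geq0$ solves the porous medium equation $\partial_tu=\Delta u^m$ in $\R^d$, its pressure $v^\eps:=\frac{m}{m-1}u^{m-1}$ satisfies
\begin{equation}\label{eq:PME}
\begin{cases}
\partial_tv^\eps=\eps v^\eps\Delta v^\eps+|\nabla v^\eps|^2,\\
v^\eps(0,\cdot)=g.
\end{cases}
\end{equation}
We study the limit $\eps\to0$ for a fixed bounded continuous initial pressure $g\not\equiv0$. The equation is invariant under $v\mapsto Mv(Mt,x)$, so we assume throughout that
\[ 0\leq g\leq1. \]
By $v^\eps$ we mean the pressure of the unique bounded continuous distributional solution $u$, see \cite{BCP84,Vaz07}. Aronson and V\'azquez \cite{AV87} for $d=1$, and Lions, Souganidis and V\'azquez \cite{LSV87} for all $d$, proved that $v^\eps$ converges locally uniformly to the viscosity solution $v^0$ of the eikonal equation $\partial_tv^0=|\nabla v^0|^2$. This solution is given by the Hopf--Lax formula
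\begin{equation}\label{eq:HL}
v^0(t,x)=\max_{y\in\R^d}\Big[g(y)-\frac{|x-y|^2}{4t}\Big].
\end{equation}
They also obtained the convergence of the interfaces.

A first error estimate comes from the doubling of variables of Crandall and Lions \cite{CL84}, which only needs an upper bound on the diffusion coefficient and a Lipschitz bound on $v^0$.

\begin{theorem}[Square-root rate]\label{thm:sqrt}
If $g$ is Lipschitz, then $|v^\eps-v^0|=O(\sqrt\eps)$ uniformly on $[0,T]\times\R^d$, for every $T>0$.
\end{theorem}

We know of no better rate in the literature. Our first result gives the optimal one.

\begin{theorem}[Optimal rate]\label{thm:rate}
There is a constant $C_d$, depending only on $d$, such that for every $L$-Lipschitz $g$ and all $(t,x)\in(0,\infty)\times\R^d$,
\[
-\frac d2\,\eps\log\Big(1+\frac{L^2t}{\eps}\Big)-\eps\;\leq\;v^\eps(t,x)-v^0(t,x)\;\leq\;\frac d2\,v^0(t,x)\,\eps|\log\eps|+C_d\,\eps .
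\]
Neither factor $d/2$ can be decreased.
\end{theorem}

The logarithmic term on the right carries the weight $v^0$, which vanishes at the interface. The term on the left has no such weight. This asymmetry governs the motion of the interface. For $\eps\geq0$, we introduce the positivity set and the arrival time
\[ \Omega^\eps_t:=\{x:v^\eps(t,x)>0\},\qquad \T^\eps(x):=\inf\{t\geq0:v^\eps(t,x)>0\}. \]
On $\partial\{g>0\}$, $\T^\eps$ is the waiting time. For $\lambda>0$, we call $g$ $\lambda$-semiconvex if $g+\frac\lambda2|\cdot|^2$ is convex. The positive part of a function with bounded Hessian is an example.

\begin{theorem}[Interface]\label{thm:front}
For every $x\in\R^d$, $\T^\eps(x)\geq\T^0(x)/(1+\eps d/2)$. In the other direction, the following holds.
\begin{enumerate}[(i)]
\item If $g$ is $\lambda$-semiconvex, then $\T^\eps(x)\leq\T^0(x)\,(1+2\lambda\T^0(x))^{\eps d/2}$.
\item If $g$ is $L$-Lipschitz and $x$ is at distance $\delta>0$ from $\{g>0\}$, then
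\[ \T^\eps(x)\leq\frac{\T^0(x)}{1-\eps}\Big(\frac{8L^2\T^0(x)^2}{\eps\delta^2}\Big)^{\eps d/2}=\T^0(x)\Big(1+\frac d2\eps|\log\eps|+O(\eps)\Big), \]
and the factor $d/2$ cannot be decreased. Moreover, the Hausdorff distance between $\Omega^\eps_t$ and $\Omega^0_t$ is at most $C_d\,\eps\sqrt t\,\log(e+L^2t/\eps)$.
\end{enumerate}
\end{theorem}

Thus, for semiconvex data, waiting times and hole-filling times converge at the rate $O(\eps)$, although the pressure in general does not.

Our last result describes the error itself. We replace the maximum in \eqref{eq:HL} by a normalised $L^{1/\eps}$ norm, and set
\begin{equation}\label{eq:H}
H^\eps(t,x):=\bigg[\frac1{(\eps t)^{d/2}}\int_{\R^d}\Big(g(y)-\frac{|x-y|^2}{4t}\Big)_+^{1/\eps}\dd y\bigg]^\eps .
\end{equation}

\begin{theorem}[Cole--Hopf formula]\label{thm:CH}
For all $(t,x)\in(0,\infty)\times\R^d$:
\begin{enumerate}[(i)]
\item $v^\eps(t,x)\leq H^\eps(t,x)+C_d\,\eps$;
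\item if $g$ is $\lambda$-semiconvex, $v^\eps(t,x)\geq H^\eps(t,x)-C_d\,\eps\log(e+\lambda t)$;
\item if $g$ is $L$-Lipschitz, $v^\eps(t,x)\geq H^\eps(\eps^{\eps d/2}\,t,x)-C_d\,\eps\,(1+L^2t)$.
\end{enumerate}
\end{theorem}

No assumption is made on the singularities of $v^0$ or of its interface. For semiconvex data, Theorem \ref{thm:CH} reduces the computation of the logarithmic correction to Laplace's method. We find $\theta\,v^0(t,x)\,\eps|\log\eps|$, where $\theta\in[0,d/2]$ measures the size of the set of almost maximisers in \eqref{eq:HL}, see Proposition \ref{pro:index}. Without semiconvexity, a delay as in (iii) is necessary, see Remark \ref{rem:delay}.

The inequalities of Theorems \ref{thm:rate} and \ref{thm:front} are proved in Section \ref{sub:barriers} by elementary comparison arguments. Theorem \ref{thm:CH} requires estimates that detect how many points are almost optimal in \eqref{eq:HL}. The key one is Proposition \ref{pro:mono}: the $L^{1/\eps}$ norm of the excess of $v^\eps$ over a collapsing paraboloid decays at an almost exact rate. The matching lower bounds come from Proposition \ref{pro:super}, which superposes polynomially many Barenblatt solutions at a negligible cost. All the optimality statements are derived from Theorem \ref{thm:CH} in Section \ref{sec:examples}.

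\subsection{Earlier work on the eikonal limit}

If the initial density is kept fixed as $m\to1$, then $u$ converges to a solution of the heat equation and the interface disappears. Fixing the initial pressure, as in \cite{AV87,LSV87}, preserves the finite speed of propagation. B\'enilan and Maliki \cite{BM96} extended the convergence to general diffusion coefficients and source terms. Aronson, Gil and V\'azquez \cite{AGV98} studied the same limit for the self-similar focusing solutions of Aronson and Graveleau \cite{AG93}. We refer to \cite{Vaz07} for the general theory.

The two explicit families of solutions used in Section \ref{sub:barriers} are classical, and so is their use as barriers for the interface \cite{Kne77,ACK83,Vaz07}. In particular, the first inequality of Theorem \ref{thm:front} is the classical lower bound on the waiting time \cite{ACK83}, applied at an arbitrary point. The rate $\eps|\log\eps|$ comes from letting these barriers concentrate at a time scale of order $\eps$.

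\subsection{Interpretation in terms of the density}

Since $u=(\eps v^\eps/m)^{1/\eps}$, an error of order $\eps|\log\eps|$ on the pressure leaves the density undetermined up to a power of $\eps$. An error of order $\eps$ determines it up to a constant. Let $g$ be semiconvex. On compact subsets of $\{t>0,\ v^0>0\}$ and for $m$ close to $1$, Theorem \ref{thm:CH} says that $u(t,x)$ is bounded above and below by constant multiples of
\[
\frac1{((m-1)t)^{d/2}}\int_{\R^d}\Big(u(0,y)^{m-1}-\frac{(m-1)|x-y|^2}{4mt}\Big)_+^{\frac1{m-1}}\dd y,
\]
with constants independent of $m$. Each point $y$ thus emits a Barenblatt-shaped profile, and these profiles add up as Gaussians do for the heat equation.

\subsection{Comparison with vanishing viscosity}

Equation \eqref{eq:PME} is a viscous approximation of the eikonal equation whose viscosity $\eps v^\eps$ depends on the solution. For a constant viscosity, the rate $\eps|\log\eps|$ was found in dimension one by Qian, Sprekeler, Tran and Yu \cite{QSTY24}. It was proved in all dimensions by Chaintron and Daudin \cite{CD25a,CD25b} and by Cirant and Goffi \cite{CG25}. The constant $d/2$ appears in \cite{CD25a}, together with examples where the logarithmic coefficient is half the dimension of a sphere of optimisers. Proposition \ref{pro:index} contains the counterpart of these examples. Degenerate linear diffusions are considered in \cite{Qi26}.

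The proofs in \cite{CD25a,CD25b,CG25} estimate the entropy of a solution of the adjoint linearised equation, in the spirit of \cite{Eva10}. They use the non-degeneracy of the diffusion, a gradient bound and a one-sided Hessian bound. For \eqref{eq:PME}, the diffusion vanishes at the interface, the gradient may blow up when a hole closes \cite{AG93}, and the basic one-sided estimate \cite{AB79} only controls the Laplacian. We therefore argue differently. Our monotonicity formula is of the same type as those of Struwe \cite{Str88} and Huisken \cite{Hui90}, with a backward paraboloid in place of the backward heat kernel.

\subsection{Further questions}

\begin{itemize}
\item For Lipschitz data, Theorem \ref{thm:CH} places $v^\eps$ between two values of $H^\eps$ at slightly different times. We do not know a single formula that is accurate to $O(\eps)$ in this class.
\item Our proofs use explicit solutions. Drifts, source terms and boundary conditions would require substitutes for them.
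\item The fast diffusion limit $m\uparrow1$, also discussed in \cite{AV87}, is not covered here.
\end{itemize}

\section{Proofs of the estimates}

In this section, $C$ denotes constants that depend only on $d$, and we write $v$ for $v^\eps$. We set
\[ \kappa:=1+\frac{\eps d}2,\qquad\beta:=\frac{\eps d}{2\kappa}=1-\frac1\kappa . \]
We use three standard facts, valid for all bounded continuous non-negative data \cite{BCP84,Vaz07}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} We have $\inf g\leq v\leq\sup g$. If uniformly bounded data converge locally uniformly, so do the solutions.
\item\label{F2} If $g$ is \emph{regular}, meaning smooth with bounded derivatives and $\inf g>0$, then $v$ is a classical solution whose derivatives are bounded on bounded time intervals.
\item\label{F3} The Aronson--B\'enilan inequality $\Delta v\geq-d/(2\kappa t)$ holds in the sense of distributions \cite{AB79}. Hence $t^\beta v$ is non-decreasing in $t$, and $v(t,x)>0$ for every $t>\T^\eps(x)$.
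\end{enumerate}
We also record some elementary relations. For fixed $a\in\R$ and $b>0$, and for $r\geq0$,
\begin{equation}\label{eq:elem}
(b\,\eps^{-a})^\eps=1+a\eps|\log\eps|+O(\eps),\qquad(1+\kappa r)^\beta\leq(1+r)^{\eps d/2}.
\end{equation}
For $s,s'>0$ and $x,y,z\in\R^d$,
\begin{equation}\label{eq:triangle}
\frac{|x-z|^2}{s+s'}\leq\frac{|x-y|^2}{s}+\frac{|y-z|^2}{s'},
\end{equation}
with equality only if $y=(s'x+sz)/(s+s')$. Finally, since $0\leq g\leq1$, for $\alpha\geq1$,
\begin{equation}\label{eq:dilate}
g(y)-\frac{|x-y|^2}{4\alpha t}=\frac1\alpha\Big(g(y)-\frac{|x-y|^2}{4t}\Big)+\Big(1-\frac1\alpha\Big)g(y)\leq\Big(g(y)-\frac{|x-y|^2}{4t}\Big)_++\alpha-1.
\end{equation}

\subsection{Comparison with paraboloids}\label{sub:barriers}

\begin{lemma}[Comparison]\label{lem:comp}
Let $V\geq0$ be continuous on $[0,t]\times\R^d$.
\begin{enumerate}[(i)]
\item Assume that $V$ has compact support, is a classical sub-solution of \eqref{eq:PME} on $\{V>0\}$, and that $V(0,\cdot)\leq g$. Then $V\leq v$.
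\item Assume that $g$ is regular, that $V$ is a classical super-solution tending to $+\infty$ as $|x|\to\infty$ uniformly in time, and that $V(0,\cdot)\geq g$. Then $V\geq v$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), we may approximate $g$ by regular data lying above $V(0,\cdot)$. By \ref{F1}, we can thus assume that $g$ is regular in both cases. Let $Z:=V-v$ in (i) and $Z:=v-V$ in (ii). The set $\{Z>0\}$ is bounded, and on it
\[ \partial_sZ\leq\eps V\Delta Z+\nabla(V+v)\cdot\nabla Z+\eps(\Delta v)Z . \]
For $K>\eps\|\Delta v\|_\infty$, the function $e^{-Ks}Z$ therefore has no positive maximum.
\end{proof}

For $a\in\R$, $z\in\R^d$ and $\sigma>0$, the Barenblatt solution issued from the paraboloid $P(y)=a-|y-z|^2/(4\sigma)$ is
\begin{equation}\label{eq:B}
B(s,y):=\Big(a\Big(1+\frac{\kappa s}\sigma\Big)^{-\beta}-\frac{|y-z|^2}{4(\sigma+\kappa s)}\Big)_+ .
\end{equation}
It solves the equation in \eqref{eq:PME} classically where it is positive. By Lemma \ref{lem:comp}, $P\leq g$ implies $B\leq v$. If moreover $a>0$, we get
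\begin{equation}\label{eq:ball}
|x-z|^2<4a\sigma\Big(1+\frac{\kappa t}\sigma\Big)^{1/\kappa}\quad\Longrightarrow\quad v(t,x)>0 .
\end{equation}
Convex paraboloids give a bound in the other direction.

\begin{lemma}[Upper barrier]\label{lem:upper}
For all $t,\sigma>0$ and $x\in\R^d$,
\[ v(t,x)\leq\Big(1+\frac t\sigma\Big)^{\eps d/2}\,v^0(\sigma+\kappa t,x). \]
\end{lemma}

\begin{proof}
By \ref{F1} and \eqref{eq:HL}, we may assume that $g$ is regular. Let $\tau(s):=\sigma+\kappa(t-s)$ and $a:=v^0(\tau(0),x)$. Direct substitution shows that
\[ U(s,y):=a\Big(\frac{\tau(0)}{\tau(s)}\Big)^\beta+\frac{|x-y|^2}{4\tau(s)} \]
solves the equation in \eqref{eq:PME} on $[0,t]\times\R^d$. By \eqref{eq:HL}, $U(0,\cdot)\geq g$. Hence $v(t,x)\leq U(t,x)=a(1+\kappa t/\sigma)^\beta$, and \eqref{eq:elem} gives the claim.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:rate}]
We take $\sigma=\eps t$ in Lemma \ref{lem:upper}. By \eqref{eq:dilate} with $\alpha=\kappa+\eps$,
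\[ v(t,x)\leq(2/\eps)^{\eps d/2}\big(v^0(t,x)+C\eps\big), \]
and the upper bound follows from \eqref{eq:elem}.

For the lower bound, we note that for all $z\in\R^d$ and $\sigma>0$,
\begin{equation}\label{eq:LipPar}
g(z)-L^2\sigma-\frac{|y-z|^2}{4\sigma}\leq g(z)-L|y-z|\leq g(y),\qquad y\in\R^d .
\end{equation}
Let $z$ be a maximiser in \eqref{eq:HL} and $\sigma=\eps/L^2$. Comparison with \eqref{eq:B} gives
\[ v(t,x)\geq\Big(1+\frac{L^2t}\eps\Big)^{-\eps d/2}g(z)-\eps-\frac{|x-z|^2}{4t}\geq v^0(t,x)-\frac d2\eps\log\Big(1+\frac{L^2t}\eps\Big)-\eps . \qedhere \]
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:front}]
If $\kappa t<\T^0(x)$, Lemma \ref{lem:upper} with a small $\sigma$ gives $v(t,x)=0$. Thus $\T^\eps\geq\T^0/\kappa$. For the upper bounds, we fix $s>\T^0(x)$ and a point $y$ such that $h:=g(y)>|x-y|^2/(4s)$. We will let $s$ decrease to $\T^0(x)$.

(i) Let $\sigma=1/(2\lambda)$. By semiconvexity, some paraboloid $P=a-|\cdot-z|^2/(4\sigma)$ lies below $g$ and touches it at $y$. By \eqref{eq:triangle}, $|x-z|^2<4a(\sigma+s)$. Hence \eqref{eq:ball} gives $v(t,x)>0$ for
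\[ t=\frac\sigma\kappa\Big[\Big(1+\frac s\sigma\Big)^\kappa-1\Big]=\int_0^s(1+2\lambda r)^{\eps d/2}\dd r\leq s(1+2\lambda s)^{\eps d/2}. \]

(ii) We use \eqref{eq:LipPar} with centre $y$ and $\sigma=\eps h/L^2$, so that $a=(1-\eps)h$. By \eqref{eq:ball}, $v(t,x)>0$ as soon as $(1-\eps)\sigma(t/\sigma)^{1/\kappa}\geq s$, that is, when
\[ t\geq\frac s{1-\eps}\Big(\frac s{(1-\eps)\sigma}\Big)^{\eps d/2}. \]
Since $h>\delta^2/(4s)$, the last bracket is at most $8L^2s^2/(\eps\delta^2)$. This proves the bound on $\T^\eps$.

We turn to the Hausdorff distance. The set $\Omega^0_t$ is the union of the open balls with centre $y$ and radius $2\sqrt{tg(y)}$. A point of $\Omega^\eps_t$ belongs to $\Omega^0_s$ for all $s>\kappa t$, so its distance to $\Omega^0_t$ is at most $2(\sqrt\kappa-1)\sqrt t\leq\frac d2\eps\sqrt t$. Conversely, let $h=g(y)>0$. The barrier just used shows that $\Omega^\eps_t$ contains the ball with centre $y$ and radius $R$, where
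\[ R^2=4th(1-\eps)\Big(1+\frac{L^2t}{\eps h}\Big)^{-\eps d/2}. \]
Since $h\leq1$ and $\sqrt h\,|\log h|\leq1$,
\[ 2\sqrt{th}-R\leq2\sqrt{th}\,\Big[\eps+\frac{\eps d}2\log\Big(1+\frac{L^2t}{\eps h}\Big)\Big]\leq C\eps\sqrt t\,\log\Big(e+\frac{L^2t}\eps\Big). \qedhere \]
\end{proof}

\subsection{A monotonicity formula}

Lemma \ref{lem:upper} controls the maximum of the excess of $v$ over a collapsing paraboloid. We now control its $L^{1/\eps}$ norm.

\begin{proposition}[Monotonicity]\label{pro:mono}
Let $\gamma:=d(1-\eps)/(2\kappa)$. For all $t,\sigma>0$ and $x\in\R^d$,
\[
\frac1{\sigma^\gamma}\int_{\R^d}\Big(v(t,y)-\frac{|x-y|^2}{4\sigma}\Big)_+^{1/\eps}\dd y\leq\frac1{(\sigma+\kappa t)^\gamma}\int_{\R^d}\Big(g(y)-\frac{|x-y|^2}{4(\sigma+\kappa t)}\Big)_+^{1/\eps}\dd y .
\]
\end{proposition}

\begin{proof}
The integrands have compact support, so by \ref{F1} we may assume that $g$ is regular. Let $k:=1/\eps\geq2$ and
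\[ \tau(s):=\sigma+\kappa(t-s),\quad q(s,y):=\frac{|x-y|^2}{4\tau(s)},\quad w:=v-q,\quad\Phi(s):=\int_{\R^d}w_+^k\dd y . \]
We have $|\nabla q|^2=q/\tau$, $\Delta q=d/(2\tau)$ and $\partial_sq=\kappa q/\tau=\eps q\Delta q+|\nabla q|^2$. Inserting $v=w+q$ in \eqref{eq:PME}, we find
\[ \partial_sw=\big(\eps w\Delta w+|\nabla w|^2\big)+\eps q\Delta w+2\nabla q\cdot\nabla w+\frac{\eps d}{2\tau}w . \]
We multiply by $kw_+^{k-1}$, which is Lipschitz and compactly supported, and we integrate. Since $k\eps=1$, the bracket contributes $\int\nabla\cdot(w_+^k\nabla w)\dd y=0$. Since $q\geq0$, the second term gives
\[ \int qw_+^{k-1}\Delta w\dd y=-(k-1)\int_{\{w>0\}}qw^{k-2}|\nabla w|^2\dd y-\eps\int\nabla q\cdot\nabla w_+^k\dd y\leq\frac{\eps d}{2\tau}\Phi . \]
The third term gives $2\int\nabla q\cdot\nabla w_+^k\dd y=-\frac d\tau\Phi$, and the last one gives $\frac d{2\tau}\Phi$. Altogether,
\[ \Phi'\leq-\frac{d(1-\eps)}{2\tau}\Phi=\gamma\frac{\tau'}\tau\Phi , \]
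so that $\tau^{-\gamma}\Phi$ is non-increasing on $[0,t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CH}-(i)]
The integrand in \eqref{eq:H} is at most $1$ and vanishes when $|x-y|\geq2\sqrt t$. Hence
\begin{equation}\label{eq:Hbound}
H^\eps\leq(C\eps^{-d/2})^\eps\leq C .
\end{equation}
Let $\sigma=\eps t$, and let $D$ be the ball with centre $x$ and radius $\eps\sqrt t$. By \ref{F3}, $v(t,\cdot)+|x-\cdot|^2/(4t)$ is subharmonic. The mean of $v(t,\cdot)-|x-\cdot|^2/(4\sigma)$ over $D$ is therefore at least $v(t,x)-\eps^2/4-\eps/4\geq v(t,x)-\eps$. Let $\alpha:=\kappa+\eps$. Jensen's inequality and Proposition \ref{pro:mono} give
\[
(v(t,x)-\eps)_+^{1/\eps}\leq\frac{C\eps^{\gamma-d/2}}{(\eps t)^{d/2}}\int_{\R^d}\Big(g(y)-\frac{|x-y|^2}{4\alpha t}\Big)_+^{1/\eps}\dd y .
\]
Since $0\leq d/2-\gamma\leq C\eps$, the factor $\eps^{\gamma-d/2}$ is bounded. The integrand is supported in a ball of radius $2\sqrt{\alpha t}$, whose mass for the measure $(\eps t)^{-d/2}\dd y$ is at most $C\eps^{-d/2}$. By \eqref{eq:dilate} and Minkowski's inequality on this ball,
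\[ v(t,x)\leq\eps+C^\eps\big[H^\eps(t,x)+(\alpha-1)(C\eps^{-d/2})^\eps\big]\leq H^\eps(t,x)+C\eps , \]
where the last step uses \eqref{eq:Hbound}.
\end{proof}

\subsection{Superposition of Barenblatt solutions}

The maximum of several Barenblatt solutions is a sub-solution, but it gains nothing where they overlap. We replace it by the $\ell^n$ norm with $n:=1+1/\eps\geq3$. This amounts to adding the functions $u^m$.

\begin{proposition}[Superposition]\label{pro:super}
Let $B_1,\dots,B_N$ be of the form \eqref{eq:B} with the same $\sigma$, and let $V:=(\sum_jB_j^n)^{1/n}$. Assume that $c_0V(0,\cdot)\leq g$ for some $c_0\in(0,1]$. Given $t>0$, set
\[ c:=c_0\Big(1+\frac t\sigma\Big)^{-\frac{\eps d}2(N^{1/n}-1)} . \]
Then there exists $t'\in[ct,t]$ such that $v(t,\cdot)\geq c\,V(t',\cdot)$.
\end{proposition}

\begin{proof}
Since $\eps(n-1)=1$, every positive $\mathcal C^2$ function $\phi$ satisfies
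\begin{equation}\label{eq:power}
\partial_s\phi^n-\eps\phi\,\Delta\phi^n=n\phi^{n-1}\big(\partial_s\phi-\eps\phi\Delta\phi-|\nabla\phi|^2\big).
\end{equation}
As $n\geq3$, $B_j^n$ is $\mathcal C^2$, and its derivatives up to order two vanish on $\{B_j=0\}$. Thus, everywhere,
\[ \partial_sB_j^n=\eps B_j\Delta B_j^n,\qquad\Delta B_j^n\geq-\frac{nd}{2(\sigma+s)}B_j^{n-1}. \]
We have $B_j\leq V$, and H\"older's inequality gives $\sum_jB_j^{n-1}\leq N^{1/n}V^{n-1}$. Therefore
\[
\partial_sV^n-\eps V\Delta V^n=-\eps\sum_j(V-B_j)\Delta B_j^n\leq\frac{\eps nd}{2(\sigma+s)}\sum_j(V-B_j)B_j^{n-1}\leq n\eta(s)V^n,
\]
where $\eta(s):=\frac{\eps d}{2(\sigma+s)}(N^{1/n}-1)$. By \eqref{eq:power},
\[ \partial_sV\leq\eps V\Delta V+|\nabla V|^2+\eta V\qquad\text{on }\{V>0\}. \]

A change of time removes the last term. Let $\zeta$ solve $\zeta'=c_0\exp(-\int_0^\zeta\eta)$ with $\zeta(0)=0$. Then $\zeta''=-\eta(\zeta)\zeta'^2$, so $\zeta'(s)V(\zeta(s),y)$ is a sub-solution of \eqref{eq:PME} where it is positive. By Lemma \ref{lem:comp}, it lies below $v$. On $[0,t]$ we have $\zeta'\leq1$, hence $\zeta\leq t$, hence $\zeta'\geq c$. We take $t'=\zeta(t)$.
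\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:CH}]
We fix $(t,x)$ and treat (ii) and (iii) together, with the following parameters:
\[
\begin{array}{lllll}
\text{(ii)}&\vartheta=1,&\ell=\sqrt{\eps t},&\sigma=t/(4+2\lambda t),&K=\log(e+\lambda t),\\[2pt]
\text{(iii)}&\vartheta=\eps^{\eps d/2},&\ell=\eps\sqrt t,&\sigma=\eps t/8,&K=1+L^2t .
\end{array}
\]
We must show that $v(t,x)\geq H^\eps(\vartheta t,x)-CK\eps$. By \eqref{eq:Hbound}, we may assume that $K\eps\leq1$. We may also assume that $H^\eps(\vartheta t,x)>0$.

\medskip
\emph{Step 1: discretisation.} We tile $\R^d$ by closed cubes of side $\ell$. In each cube we pick a maximum point of $f(y):=g(y)-|x-y|^2/(4\vartheta t)$, and we keep the points $y_1,\dots,y_N$ at which $f_j:=f(y_j)>0$. They satisfy $|x-y_j|^2\leq4t$, so $1\leq N\leq C\eps^{-d}$. Consequently,
\begin{equation}\label{eq:N}
N^{1/n}\leq1+C\eps|\log\eps|\leq C,\qquad N^{\eps-1/n}\leq N^{\eps^2}\leq1+C\eps .
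\end{equation}
In both cases $(\ell^2/(\eps\vartheta t))^{\eps d/2}=\vartheta^{1-\eps d/2}\leq(1+C\eps)\vartheta$. Since $f_j\leq1$, H\"older's inequality and \eqref{eq:N} give
\begin{equation}\label{eq:discrete}
H^\eps(\vartheta t,x)\leq\Big(\frac{\ell^2}{\eps\vartheta t}\Big)^{\eps d/2}\Big(\sum_jf_j^{1/\eps}\Big)^\eps\leq\vartheta\Big(\sum_jf_j^n\Big)^{1/n}+C\eps .
\end{equation}

\medskip
\emph{Step 2: comparison at time zero.} We choose paraboloids $P_j=a_j-|\cdot-z_j|^2/(4\sigma)$ such that
\begin{equation}\label{eq:Pj}
P_j(y)\leq g(y)-\eps\frac{|y-y_j|^2}{\ell^2},\qquad y\in\R^d .
\end{equation}
In case (ii), $\frac1{4\sigma}=\frac\lambda2+\frac\eps{\ell^2}$, and semiconvexity provides such a $P_j$ with $P_j(y_j)=g(y_j)$. In case (iii), $\frac1{4\sigma}=\frac2{\eps t}$ and $\frac\eps{\ell^2}=\frac1{\eps t}$. We take $z_j=y_j$ and $a_j=g(y_j)-L^2\eps t/4$, and \eqref{eq:Pj} follows from $Lr\leq L^2\eps t/4+r^2/(\eps t)$. In both cases $a_j\leq1$.

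Let $B_j$ be the Barenblatt solution issued from $P_j$, and let $V$ be as in Proposition \ref{pro:super}. Since $g\leq1$ and $n\eps\geq1$, \eqref{eq:Pj} implies
\[ V(0,y)^n\leq g(y)^n\sum_je^{-|y-y_j|^2/\ell^2}\leq Cg(y)^n, \]
because each cube contributes at most one point. Proposition \ref{pro:super} thus applies with $c_0=C^{-\eps}$. By \eqref{eq:N},
\[ \log\frac1c\leq C\eps+C\eps^2|\log\eps|\log\Big(1+\frac t\sigma\Big)\leq CK\eps . \]
As $K\eps\leq1$, we get $t/t'\leq1/c\leq1+CK\eps$. Since $V\leq N^{1/n}\leq C$ and $|x-y_j|^2\leq4t$, it follows that
\begin{equation}\label{eq:step2}
v(t,x)\geq V(t',x)-CK\eps,\qquad\frac{|x-y_j|^2}{4t'}\leq\frac{|x-y_j|^2}{4t}+CK\eps .
\end{equation}

\medskip
\emph{Step 3: value at $(t',x)$.} By \eqref{eq:B} and \eqref{eq:elem},
\[ B_j(t',x)\geq\rho\,a_j-\frac{|x-z_j|^2}{4(\sigma+t')},\qquad\text{where}\quad\Big(1+\frac t\sigma\Big)^{-\eps d/2}\leq\rho:=\Big(1+\frac{\kappa t'}\sigma\Big)^{-\beta}\leq1 . \]
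In case (ii), $\rho\geq1-CK\eps$ and $0<a_j\leq1$. By \eqref{eq:triangle},
\[ B_j(t',x)\geq P_j(y_j)-\frac{|x-y_j|^2}{4t'}-CK\eps . \]
In case (iii), $z_j=y_j$ and $\rho\geq(\eps/9)^{\eps d/2}\geq\vartheta-C\eps$, so that $\rho a_j\geq\vartheta g(y_j)-CK\eps$. In both cases, \eqref{eq:step2} gives
\[ B_j(t',x)\geq\vartheta g(y_j)-\frac{|x-y_j|^2}{4t}-CK\eps=\vartheta f_j-CK\eps . \]
By Minkowski's inequality and \eqref{eq:N}, $\vartheta(\sum_jf_j^n)^{1/n}\leq V(t',x)+CK\eps$. Combined with \eqref{eq:discrete} and \eqref{eq:step2}, this is the desired bound.
\end{proof}

\section{Exact corrections and optimality of the constants}\label{sec:examples}

In this section, constants may depend on $g$ and on the point under consideration. We first compute the logarithmic correction for semiconvex data.

\begin{proposition}[Focusing]\label{pro:index}
Let $g$ be semiconvex, $t>0$ and $A:=v^0(t,x)>0$. Let $\mu(h)$ be the Lebesgue measure of $\{y:g(y)-|x-y|^2/(4t)\geq A-h\}$. Assume that $\mu(h)/h^{d/2-\theta}$ stays between two positive constants for $h\in(0,A]$, for some $\theta\in[0,d/2]$. Then
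\[ v^\eps(t,x)=v^0(t,x)+\theta\,v^0(t,x)\,\eps|\log\eps|+O(\eps). \]
\end{proposition}

\begin{proof}
Let $k=1/\eps$. By the layer-cake formula,
\[ H^\eps(t,x)=A\,(\eps^{-d/2}I)^\eps,\qquad I:=\int_0^1k(1-r)^{k-1}\mu(Ar)\dd r . \]
By assumption, $I$ is comparable to a Beta integral of order $\eps^{d/2-\theta}$. The claim follows from \eqref{eq:elem} and Theorem \ref{thm:CH}.
\end{proof}

If the maximisers in \eqref{eq:HL} form a compact manifold of dimension $j$, with a non-degenerate transverse Hessian, then $\theta=j/2$. If there is a single maximiser, quartic in one direction and non-degenerate in the others, as at the birth of a shock, then $\theta=1/4$.

The extreme value $\theta=d/2$ also occurs. Let $\chi:\R^d\to[0,1]$ be smooth, supported in the unit ball and equal to $1$ near the origin, and let $g(y)=\frac12+\frac14\chi(y)|y|^2$. At $(t,x)=(1,0)$ we have $A=1/2$, and the maximisers fill a neighbourhood of the origin. Hence the upper bound of Theorem \ref{thm:rate} is an equality up to $O(\eps)$.

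The two remaining constants are attained by a cone.

\begin{proposition}[Conical datum]\label{pro:cone}
Let $g(y)=(1-|y|)_+$. Then
\[ v^\eps(1,0)=v^0(1,0)-\frac d2\eps|\log\eps|+O(\eps), \]
and for every $x$ with $|x|>4$,
\[ \T^\eps(x)=\T^0(x)\Big(1+\Big(\frac d2+o(1)\Big)\eps|\log\eps|\Big). \]
\end{proposition}

\begin{proof}
Fix $s\in(0,1]$. For $|z|\leq s$, set $A(z):=1-|z|^2/(4s)\in[1-s/4,1]$. Expanding the square, we find that for every $y$,
\[ \Big(g(y)-\frac{|z-y|^2}{4s}\Big)_+\leq\Big(A(z)-\frac{|y|}2\Big)_+\leq A(z)e^{-|y|/2}. \]
Thus $H^\eps(s,z)\leq A(z)\,(Cs^{-d/2}\eps^{d/2})^\eps$. By Theorem \ref{thm:CH}-(i), uniformly in $|z|\leq s$,
\begin{equation}\label{eq:cone}
v^\eps(s,z)\leq A(z)\Big(1-\frac d2\eps|\log\eps|\Big)+O(\eps).
\end{equation}
For $s=1$ and $z=0$, this matches the lower bound of Theorem \ref{thm:rate}. The first claim follows.

Let now $|x|>4$ and $t_0:=|x|^2/4$. For $|y|\leq1$,
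\[ \frac{|x-y|^2}{4t_0}\geq1-\frac{2|y|}{|x|}\geq g(y), \]
and the two ends are equal only for $y=0$. Hence $\T^0(x)=t_0$. We fix $s\in(0,1)$ and set $\eta:=(1-s)\frac d2\eps|\log\eps|$ and $t_1:=(1+\eta)t_0$. We claim that for small $\eps$,
\begin{equation}\label{eq:claim}
v^\eps(s,z)\leq\frac{|x-z|^2}{4(t_1-s)},\qquad z\in\R^d .
\end{equation}

For $|z|\leq s$, \eqref{eq:cone} and \eqref{eq:triangle} give
\[ v^\eps(s,z)\leq1-\eta-\frac{|z|^2}{4s}\leq\frac{|x|^2}{4t_1}-\frac{|z|^2}{4s}\leq\frac{|x-z|^2}{4(t_1-s)} . \]
For $|z|\geq4$ we have $\T^0(z)\geq9/4>\kappa s$, so $v^\eps(s,z)=0$ by Theorem \ref{thm:front}.

On the annulus $s\leq|z|\leq4$, uniform convergence reduces \eqref{eq:claim} to the strict inequality $v^0(s,z)<|x-z|^2/(4(t_0-s))$. If this failed, some $y$ with $g(y)>0$ would satisfy
\[ g(y)\geq\frac{|z-y|^2}{4s}+\frac{|x-z|^2}{4(t_0-s)}\geq\frac{|x-y|^2}{4t_0}. \]
This forces $y=0$ and equality in \eqref{eq:triangle}, so $z=sx/t_0$. Then $|z|=4s/|x|<s$, a contradiction. This proves \eqref{eq:claim}.

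We apply the first inequality of Theorem \ref{thm:front} to the continuous datum $v^\eps(s,\cdot)$. With \eqref{eq:claim} and \ref{F3}, it gives $\T^\eps(x)\geq s+(t_1-s)/\kappa>t_1/\kappa$. Therefore
\[ \liminf_{\eps\to0}\frac{\T^\eps(x)-t_0}{t_0\,\eps|\log\eps|}\geq(1-s)\frac d2 . \]
We let $s\to0$. The matching upper bound is the inequality of Theorem \ref{thm:front}-(ii).
\end{proof}

This completes the proofs of Theorems \ref{thm:rate} and \ref{thm:front}.

\begin{rem}[Necessity of the delay]\label{rem:delay}
In the last proof, let $t=t_1/\kappa$. Then $v^\eps(t,x)=0$, whereas $g(y)-|x-y|^2/(4t)\geq\eta-O(\eps)$ for $|y|\leq\eps$. Hence $H^\eps(t,x)\geq(1-o(1))\eta$, which is of order $\eps|\log\eps|$. The estimate $v^\eps=H^\eps+O(\eps)$ thus fails for general Lipschitz data.
\end{rem}

\begin{thebibliography}{QSTY24}
\addcontentsline{toc}{section}{References}

\bibitem[AB79]{AB79} D.~G. Aronson and Ph. B\'enilan. R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$. \emph{C. R. Acad. Sci. Paris S\'er. A-B} 288 (1979).

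\bibitem[ACK83]{ACK83} D.~G. Aronson, L.~A. Caffarelli and S. Kamin. How an initially stationary interface begins to move in porous medium flow. \emph{SIAM J. Math. Anal.} 14 (1983).

\bibitem[AGV98]{AGV98} D.~G. Aronson, O. Gil and J.~L. V\'azquez. Limit behaviour of focusing solutions to nonlinear diffusions. \emph{Comm. Partial Differential Equations} 23 (1998).

\bibitem[AG93]{AG93} D.~G. Aronson and J. Graveleau. A self-similar solution to the focusing problem for the porous medium equation. \emph{European J. Appl. Math.} 4 (1993).

\bibitem[AV87]{AV87} D.~G. Aronson and J.~L. V\'azquez. The porous medium equation as a finite-speed approximation to a Hamilton-Jacobi equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987), 203--230.

\bibitem[BCP84]{BCP84} Ph. B\'enilan, M.~G. Crandall and M. Pierre. Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values. \emph{Indiana Univ. Math. J.} 33 (1984).

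\bibitem[BM96]{BM96} Ph. B\'enilan and M. Maliki. Approximation de la solution de viscosit\'e d'un probl\`eme d'Hamilton-Jacobi. \emph{Rev. Mat. Univ. Complut. Madrid} 9 (1996).

\bibitem[CD25a]{CD25a} L.-P. Chaintron and S. Daudin. Optimal rate of convergence in the vanishing viscosity for quadratic Hamilton-Jacobi equations. arXiv:2502.09103 (2025).

\bibitem[CD25b]{CD25b} L.-P. Chaintron and S. Daudin. Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton-Jacobi equations. arXiv:2506.13255 (2025).

\bibitem[CG25]{CG25} M. Cirant and A. Goffi. Convergence rates for the vanishing viscosity approximation of Hamilton-Jacobi equations: the convex case. Preprint (2025).

\bibitem[CL84]{CL84} M.~G. Crandall and P.-L. Lions. Two approximations of solutions of Hamilton-Jacobi equations. \emph{Math. Comp.} 43 (1984).

\bibitem[Eva10]{Eva10} L.~C. Evans. Adjoint and compensated compactness methods for Hamilton-Jacobi PDE. \emph{Arch. Ration. Mech. Anal.} 197 (2010).

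\bibitem[Hui90]{Hui90} G. Huisken. Asymptotic behavior for singularities of the mean curvature flow. \emph{J. Differential Geom.} 31 (1990).

\bibitem[Kne77]{Kne77} B.~F. Knerr. The porous medium equation in one dimension. \emph{Trans. Amer. Math. Soc.} 234 (1977).

\bibitem[LSV87]{LSV87} P.-L. Lions, P.~E. Souganidis and J.~L. V\'azquez. The relation between the porous medium and the eikonal equations in several space dimensions. \emph{Rev. Mat. Iberoam.} 3 (1987), 275--310.

\bibitem[Qi26]{Qi26} J. Qi. Convergence rates for vanishing viscosity approximations of possibly degenerate viscous Hamilton--Jacobi equations. arXiv:2607.05186 (2026).

\bibitem[QSTY24]{QSTY24} J. Qian, T. Sprekeler, H.~V. Tran and Y. Yu. Optimal rate of convergence in periodic homogenization of viscous Hamilton-Jacobi equations. \emph{Multiscale Model. Simul.} 22 (2024).

\bibitem[Str88]{Str88} M. Struwe. On the evolution of harmonic maps in higher dimensions. \emph{J. Differential Geom.} 28 (1988).

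\bibitem[V\'az07]{Vaz07} J.~L. V\'azquez. \emph{The Porous Medium Equation: Mathematical Theory}. Oxford University Press, 2007.

\end{thebibliography}

\end{document}
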